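\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}\def\W{\mathbb W}
\def\F{\mathscr F}\def\Law{\mathscr L}\def\PP{\mathscr P}\def\KK{\mathscr K}
\def\dd{\,\mathrm d}\def\e{\mathrm e}\def\Tr{\mathrm{Tr}}

\title{\bf A Short Proof of Well-Posedness for Distribution Dependent SDEs with Singular Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the existence and uniqueness theorem of Huang and Wang for McKean--Vlasov SDEs with integrable drift and non-degenerate, distribution dependent noise. Krylov's estimate comes from It\^o's formula for a square, a weak solution comes from delaying the law, and one comparison lemma gives both strong existence and uniqueness. The last two assertions are proved under the original hypotheses. The assertion on weak solutions is false as originally stated: we give a counterexample, and prove it under a continuity condition that its original proof uses implicitly.
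\end{abstract}

\section{Introduction}

Non-degenerate noise makes an SDE well posed even when the drift is only integrable, see \cite{KR,Z,XXZZ}. Huang and Wang \cite[Theorem 2.1]{HW} extended this theory to the equation
\begin{equation}\label{E}
\mathrm dX_t=b_t(X_t,\Law_{X_t})\dd t+\sigma_t(X_t,\Law_{X_t})\dd W_t,\qquad t\in[0,T].
\end{equation}
Here $W$ is a $d$-dimensional Brownian motion on a complete filtered probability space $(\Omega,\{\F_t\},\P)$ and $\Law_{X_t}$ is the law of $X_t$. The coefficients $b$ and $\sigma$ are measurable maps from $[0,T]\times\R^d\times\PP$ to $\R^d$ and $\R^d\otimes\R^d$, where $\PP$ is the space of probability measures on $\R^d$. Our aim is a simpler proof of that theorem. The Harnack inequalities of \cite{HW} are separate results and are not discussed.

The proof has three steps. First, we apply It\^o's formula to the square of a solution of the driftless parabolic equation. The quadratic variation absorbs the drift term, and Krylov's estimate follows for every solution of a singular SDE, with no change of measure or of coordinates. Second, we delay the law in \eqref{E} and mollify in space. This leaves an ordinary Lipschitz SDE, and one passage to the limit in the martingale problem solves \eqref{E}, with no fixed point argument in the law. Third, we show that the largest $L^\theta$-distance $D$ between two solutions on a short interval satisfies $D\le D/\sqrt2$. This gives pathwise uniqueness for \eqref{E} and for the SDE with frozen law at once, so we need neither the stochastic Gronwall lemma nor the known well-posedness of singular SDEs.

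Section 2 states the results and compares the proof with earlier ones. Section 3 contains three lemmas, from which the results are deduced in Section 4.

\section{Main results}

For measurable $f$ on $[0,T]\times\R^d$, put
$$\|f\|_{L_p^q(s,t)}=\Big(\int_s^t\|f_r\|_{L^p(\R^d)}^q\dd r\Big)^{1/q},\qquad L_p^q(T)=L_p^q(0,T).$$
We use two sets of exponents:
\begin{align*}
\KK&=\Big\{(p,q)\in(1,\infty)^2:\ \frac dp+\frac2q<2\Big\},\\
\KK_0&=\Big\{(p,q)\in(1,\infty)^2:\ p\ge d+1,\ \frac dp+\frac1q<1\Big\}\subset\KK.
\end{align*}

\begin{defn}
An adapted process $X$ satisfies the \emph{$K$-estimate} if each $(p,q)\in\KK$ admits $C>0$ and $\delta\in(0,1)$ with
\begin{equation}\label{KR}
\E\Big(\int_s^tf_r(X_r)\dd r\,\Big|\,\F_s\Big)\le C(t-s)^\delta\|f\|_{L_p^q(T)},\qquad 0\le s\le t\le T,\ f\ge0.
\end{equation}
If this is required only for $(p,q)\in\KK_0$, we speak of the \emph{$K_0$-estimate}.
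\end{defn}

Writing a power of the integral as an integral over ordered times and conditioning repeatedly, one gets from \eqref{KR} Khasminskii's bound
\begin{equation}\label{KH}
\E\Big(\int_s^tf_r(X_r)\dd r\Big)^m\le m!\,\big(C(t-s)^\delta\|f\|_{L_p^q(T)}\big)^m,\qquad m\in\mathbb N.
\end{equation}

Fix $\theta\ge1$. Let $\PP_\theta$ be the space of probability measures with finite $\theta$-th moment, equipped with the Wasserstein distance $\W_\theta$. Let $\PP_\theta^a$ be the dense subset of absolutely continuous measures. A \emph{solution} of an SDE is a continuous adapted process which satisfies the integral equation, and along which $|b|+\|\sigma\|^2$ is a.s.\ integrable in time. For a curve $\mu_\cdot$ in $\PP_\theta$ we write $b_t^\mu=b_t(\cdot,\mu_t)$ and $\sigma_t^\mu=\sigma_t(\cdot,\mu_t)$. Throughout, $a=\sigma\sigma^*$.

\subsection{Existence and uniqueness}

The standing assumption is taken from \cite{HW}.

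\begin{enumerate}
\item[$(H^\theta)$] There are measurable coefficients $(b^n,\sigma^n)_{n\ge1}$ on $[0,T]\times\R^d\times\PP_\theta$ with the following properties.
\item[(1)] For a.e.\ $t$: whenever $\mu^n\to\mu$ in $\PP_\theta$ and $\mu\in\PP_\theta^a$,
$$(b_t^n,\sigma_t^n)(x,\mu^n)\to(b_t,\sigma_t)(x,\mu)\quad\text{for a.e. }x.$$
\item[(2)] For some $K>1$, $(p,q)\in\KK$ and $0\le G\in L_p^q(T)$, and all $n,t,x,\mu$,
$$|b_t^n(x,\mu)|^2\le K+G_t(x),\qquad K^{-1}I\le(\sigma_t^n(\sigma_t^n)^*)(x,\mu)\le KI.$$
\end{enumerate}

In \cite{HW} each $(b^n,\sigma^n)$ is also bounded and Lipschitz in $(x,\mu)$, which we do not need. Condition (1) is written there with ``a.e.\ $(t,x)$'' and is applied along curves of measures. So the exceptional times have to be independent of the measures, and we have made this explicit.

We also use the following condition.

\begin{enumerate}
\item[$(U)$] There is a modulus of continuity $\omega$ such that, for a.e.\ $t$ and every $\mu\in\PP_\theta^a$, the function $\sigma_t(\cdot,\mu)$ agrees a.e.\ with a function of modulus $\omega$.
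\end{enumerate}

\begin{thm}\label{T}
Assume $(H^\theta)$, and let $X_0$ be $\F_0$-measurable with law $\mu_0\in\PP_\theta$.
\begin{enumerate}
\item[$(1)$] Under $(U)$, equation \eqref{E} has a weak solution with initial law $\mu_0$ which satisfies $\Law_{X_\cdot}\in C([0,T];\PP_\theta)$ and the $K$-estimate. Without $(U)$, the same holds with the $K_0$-estimate, provided $2p\ge d+1$ in $(H^\theta)$.
\item[$(2)$] Let $\sigma$ be uniformly continuous in $x$, uniformly in $(t,\mu)\in[0,T]\times\PP_\theta$. Suppose that each $\mu_\cdot\in C([0,T];\PP_\theta)$ admits $(p',q')\in\KK$ with $|b^\mu|^2+\|\nabla\sigma^\mu\|^2\in L_{p'}^{q'}(T)$, where $\nabla$ is the weak gradient in $x$. Then \eqref{E} has a strong solution from $X_0$ which satisfies $\Law_{X_\cdot}\in C([0,T];\PP_\theta)$ and the $K$-estimate.
\item[$(3)$] Suppose, besides the conditions in $(2)$, that for a constant $L$,
\begin{equation}\label{LIP}
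|b_t(x,\mu)-b_t(x,\nu)|+\|\sigma_t(x,\mu)-\sigma_t(x,\nu)\|\le L\,\W_\theta(\mu,\nu)
\end{equation}
for all $t,x$ and $\mu,\nu\in\PP_\theta$. Then this is the only solution from $X_0$ whose marginal laws lie in $\PP_\theta$.
\end{enumerate}
\end{thm}

Assertions (2) and (3) are those of \cite[Theorem 2.1]{HW}. Assertion (1) is stated there with the $K$-estimate and without $(U)$. We cannot prove it in that form, because it is false. The next result shows this, and also shows that the above reading of $(H^\theta)(1)$ is necessary.

\begin{prp}\label{P}
\begin{enumerate}
\item[$(1)$] For each $d\ge2$ there are coefficients satisfying $(H^\theta)$, with bounded Lipschitz $(b^n,\sigma^n)$, for which no weak solution from $0$ satisfies the $K$-estimate.
\item[$(2)$] If the exceptional times in $(H^\theta)(1)$ may depend on $\mu$, then \eqref{E} may have no weak solution, even with bounded Lipschitz $(b^n,\sigma^n)$ and under the conditions in Theorem $\ref{T}(2)$.
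\end{enumerate}
\end{prp}

The proof in \cite{HW} applies its Lemma 3.1 to the approximating equations with a constant independent of $n$. This requires a common modulus of continuity for the $\sigma^n$, and such a modulus implies $(U)$. So Theorem \ref{T}(1) contains what that argument establishes. We leave undecided whether a weak solution, with no $K$-estimate required, always exists when $(U)$ fails and $d<2p<d+1$. This range is empty for $d=1$.

We now compare the proof with earlier ones. In \cite{HW}, Krylov's estimate is reduced to the case of bounded drift by Zvonkin's diffeomorphism. Existence uses the well-posedness of Lipschitz McKean--Vlasov equations, Skorokhod's representation and a limit theorem for stochastic integrals. Uniqueness uses a second Zvonkin transform, the stochastic Gronwall lemma and the well-posedness theorem for singular SDEs. The later existence theorems of R\"ockner and Zhang \cite{RZ} and Zhao \cite{Zhao} allow rougher dependence of the drift on the law, but assume a H\"older continuous diffusion. Both build on the theory of singular SDEs, and \cite{Zhao} adds heat kernel estimates and the Schauder--Tychonoff theorem. The most direct earlier route to (3) that we know is through the stability estimates of Galeati and Ling \cite{GL}. These start from the well-posedness and Krylov estimates of \cite{XXZZ}, and iterate a pathwise Burkholder--Davis--Gundy inequality along stopping times. The proof below quotes no well-posedness or stability result for singular SDEs. Beyond textbook material, it uses only the two classical facts (A) and (B) of Section 3.1.

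Several of its devices are borrowed. Stopping and absorbing the drift in Krylov's estimate is done in \cite{GM,Z,K20}. Gaining a gradient term from a convex function of a bounded solution is familiar from quadratic backward SDEs. The delay is Tonelli's method for ODEs; for a related time discretization of \eqref{E} see \cite{F}. Lemma \ref{LU} keeps Zvonkin's transform and the usual exponential weight, as in \cite{FF}, and uses the one-sided maximal inequality as in \cite{GL}. Its function $|\xi|^2+(D/4)^2$ is modelled on the logarithmic functional of \cite{CD,CJ}. The passage from weak to strong solutions by freezing the law is that of \cite{HW}.

\section{Preparations}

We prove Krylov's estimate, extract from $(H^\theta)$ the continuity of the coefficients in the law, and then compare solutions of two SDEs.

\subsection{Krylov's estimate}

Let $X$ solve the classical equation
\begin{equation}\label{C}
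\mathrm dX_t=b_t(X_t)\dd t+\sigma_t(X_t)\dd W_t,\qquad\text{where } K^{-1}I\le a\le KI.
\end{equation}
For $0\le s<t\le T$ and $N\ge1$, set
$$\tau=t\wedge\inf\Big\{r\ge s:\int_s^r|b_l(X_l)|\dd l\ge N\Big\},\qquad
J(f)=\E\Big(\int_s^\tau f_r(X_r)\dd r\,\Big|\,\F_s\Big).$$
Then $J(|b|)\le N$, and $\tau\uparrow t$ as $N\to\infty$. We use two known facts.

\medskip\noindent{\bf (A) Krylov's inequality for semimartingales} (\cite[Lemma 5.1]{K86}, \cite[Lemma 4.1]{K20}, applied under $\P(\cdot\,|A)$ for $A\in\F_s$). There is $C=C(d,K,T)$ such that
$$J(f)\le C\big(1+J(|b|)\big)\|f\|_{L^{d+1}_{d+1}(s,t)},\qquad f\ge0.$$

\noindent{\bf (B) The driftless parabolic equation} (\cite{DK} or \cite[Section 3]{XXZZ}, with the embeddings of \cite[Lemma 10.2]{KR}). Let the functions $a_r$ have a common modulus of continuity, and let $\alpha,\beta\in(1,\infty)$. For $f\in L_\alpha^\beta(s,t)$, the problem
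$$\partial_ru+\tfrac12\Tr(a\nabla^2u)=-f\ \text{ on }[s,t]\times\R^d,\qquad u_t=0,$$
has a unique solution $u=Sf$ with $u,\nabla u,\nabla^2u,\partial_ru\in L_\alpha^\beta(s,t)$, and their norms are at most $C\|f\|_{L_\alpha^\beta(s,t)}$. Moreover,
\begin{align}
\|u\|_\infty&\le C(t-s)^\delta\|f\|_{L_\alpha^\beta(s,t)}&&\text{if }\ d/\alpha+2/\beta<2,\label{B0}\\
\|\nabla u\|_\infty&\le C(t-s)^\delta\|f\|_{L_\alpha^\beta(s,t)}&&\text{if }\ d/\alpha+2/\beta<1,\label{B1}
\end{align}
and in these cases $u$, respectively $\nabla u$, is continuous. The constants $C>0$ and $\delta\in(0,1)$ depend only on $d,T,K,\alpha,\beta$ and the modulus.

\medskip
The function $Sf$ does not depend on $(\alpha,\beta)$, since the method of continuity also works in the intersection of two such spaces. Recall also that, by mollification, It\^o's formula holds for $u_r(X_r)$ up to a stopping time if $u$ and $\nabla u$ are bounded and continuous, and $\partial_ru,\nabla^2u$ lie in a space $L_\alpha^\beta$ on which $f\mapsto\E\int |f_r|(X_r)\dd r$ is bounded up to that time.

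\begin{lem}\label{LK}
Let $X$ solve \eqref{C}, where $|b|^2\le K+G$ a.e.\ for some $(p,q)\in\KK$ and $0\le G\in L_p^q(T)$.
\begin{enumerate}
\item[$(1)$] If the $a_r$ have a common modulus of continuity, $X$ satisfies the $K$-estimate.
\item[$(2)$] If $2p\ge d+1$, $X$ satisfies the $K_0$-estimate.
\end{enumerate}
In either case \eqref{KR} holds for the pair $(2p,2q)$, and for some $\delta>0$,
\begin{equation}\label{MOM}
\E|X_t-X_s|^m\le C_m|t-s|^{m\delta},\qquad m\in\mathbb N.
\end{equation}
The constants depend on the coefficients only through $K,p,q$, a bound for $\|G\|_{L_p^q(T)}$ and, in case $(1)$, the modulus.
\end{lem}

\begin{proof}
Changing $G$ on a null set, we may assume $|b|^2\le K+G$ everywhere. Put $h=t-s$.

(1) For $n\in[1,\infty]$ let $g_n=|b|(|b|\wedge n)$. Let $f\ge0$ be bounded with compact support, and let $u=Sf$. We claim that for every $M>0$,
\begin{equation}\label{KEY}
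\|u\|_\infty\le M,\ \ \|\nabla u\|_\infty\le nM\quad\Longrightarrow\quad J(f)\le5KM\big(1+J(g_n)\big).
\end{equation}
Indeed, $v=2-u/M$ satisfies $1\le v\le3$ and $|\nabla v|\le n$. By (A) and (B), It\^o's formula applies to $v_r(X_r)^2$ on $[s,\tau]$, and the stochastic integral has a bounded integrand. The drift is
$$\frac{2vf}M+2v\langle b,\nabla v\rangle+|\sigma^*\nabla v|^2\ \ge\ \frac{2f}M-\Big(6|b||\nabla v|-\frac{|\nabla v|^2}K\Big)\ \ge\ \frac{2f}M-9Kg_n,$$
because the bracket is bounded both by $9K|b|^2$ and by $6n|b|$. Hence $2J(f)/M\le8+9KJ(g_n)$, which gives \eqref{KEY}.

First let $n<\infty$ and $f\le g_n1_{\{|b|^2>2K\}}$. Then $f\le2G$ and $f\le n\sqrt{2G}$. Apply \eqref{B0} with the pair $(p,q)$ and \eqref{B1} with the pair $(2p,2q)$. They show that \eqref{KEY} can be used with $M=Ch^\delta$, where $C$ and $\delta$ do not depend on $f$ or $n$. Letting $f$ increase to $g_n1_{\{|b|^2>2K\}}$, we get
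$$J(g_n)\le2Kh+5KCh^\delta\big(1+J(g_n)\big).$$
Since $J(g_n)\le nN<\infty$, there is $h_0>0$, independent of $n$ and $N$, such that $J(g_n)\le1$ when $h\le h_0$. Let $n,N\to\infty$, and cut a general interval into pieces of length at most $h_0$. This gives
$$\E\Big(\int_s^t|b_r(X_r)|^2\dd r\,\Big|\,\F_s\Big)\le1+T/h_0,\qquad0\le s<t\le T.$$
Now let $(\alpha,\beta)\in\KK$. By \eqref{KEY} with $n=\infty$ and \eqref{B0}, we have $J(f)\le Ch^\delta\|f\|_{L_\alpha^\beta(T)}$ for all bounded $f\ge0$ with compact support. Monotone convergence in $N$ and $f$ yields \eqref{KR}.

(2) Let $(\alpha,\beta)\in\KK_0$ and $\gamma=\alpha/(\alpha-d)<\beta$. For $f\ge0$ with $\|f\|_{L_\alpha^\gamma(s,t)}=1$, put $\lambda_r=\|f_r\|_{L^\alpha}^\gamma$. Then $\int_s^t\lambda_r\dd r=1$, and
$$\int_{\{f_r>\lambda_r\}}f_r^{d+1}\dd x\le\lambda_r^{d+1-\alpha}\|f_r\|_{L^\alpha}^\alpha=\lambda_r\quad\text{if }\lambda_r>0.$$
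Since $f\le\lambda+f1_{\{f>\lambda\}}$, (A) gives $J(f)\le C(1+J(|b|))$. By homogeneity and H\"older's inequality in time,
$$J(f)\le Ch^{1/\gamma-1/\beta}\big(1+J(|b|)\big)\|f\|_{L_\alpha^\beta(T)},\qquad f\ge0.$$
Take $f=\sqrt G$ and $(\alpha,\beta)=(2p,2q)\in\KK_0$. As $|b|\le\sqrt K+\sqrt G$ and $J(|b|)\le N$, the absorption argument in (1) bounds $J(|b|)$ uniformly in $s,t,N$. The last display then gives the $K_0$-estimate.

Finally, \eqref{MOM} follows from \eqref{KH} for $\sqrt G\in L_{2p}^{2q}(T)$ and the Burkholder--Davis--Gundy inequality.
\end{proof}

\subsection{Convergence of coefficients}

The sequence $(b^n,\sigma^n)$ is used only in the next lemma.

\begin{lem}\label{LC}
Assume $(H^\theta)$. For a.e.\ $t$, the map $\mu\mapsto(b_t,\sigma_t)(\cdot,\mu)$ is continuous from $\PP_\theta^a$ to $L^{2p}_{loc}(\R^d)$, and every $\mu\in\PP_\theta^a$ satisfies
\begin{equation}\label{BD}
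|b_t(\cdot,\mu)|^2\le K+G_t,\qquad K^{-1}I\le a_t(\cdot,\mu)\le KI\qquad\text{a.e.}
\end{equation}
\end{lem}

\begin{proof}
Fix $t$ such that $(H^\theta)(1)$ holds and $G_t\in L^p$. The bounds follow by taking $\mu^n=\mu$. Write $c(\mu)=(b_t,\sigma_t)(\cdot,\mu)$, and define $c^n$ likewise. By dominated convergence, $\mu^n\to\mu\in\PP_\theta^a$ implies $c^n(\mu^n)\to c(\mu)$ in the metric space $L_{loc}^{2p}$.

Let $\nu^k\to\mu$ in $\PP_\theta^a$. Choose $n_1<n_2<\cdots$ such that $c^{n_k}(\nu^k)$ is within $1/k$ of $c(\nu^k)$. Put $\mu^{n_k}=\nu^k$, and $\mu^n=\mu$ for the other $n$. Then $c^{n_k}(\nu^k)\to c(\mu)$, so $c(\nu^k)\to c(\mu)$.
\end{proof}

\subsection{Uniqueness of strong solutions}

Let $\mathscr M$ be the Hardy--Littlewood maximal operator, which is bounded on $L^r(\R^d)$ for $r>1$. If $\gamma>d$ and $\phi$ is continuous with $\nabla\phi\in L^\gamma_{loc}$, Morrey's inequality on the ball $B(y,2|x-y|)$ gives
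\begin{equation}\label{MOR}
|\phi(x)-\phi(y)|\le C|x-y|\,\big(\mathscr M(|\nabla\phi|^\gamma)(y)\big)^{1/\gamma},\qquad x\ne y.
\end{equation}
We write $\|\cdot\|_\theta$ for the norm of $L^\theta(\P)$.

\begin{lem}\label{LU}
Let $X$ and $Y$ solve \eqref{C} with coefficients $(b,\sigma)$ and $(\bar b,\bar\sigma)$ respectively, with the same $W$ and with $X_0=Y_0$. Suppose that both equations satisfy the conditions of Lemma $\ref{LK}(1)$, that $|b|^2+\|\nabla\sigma\|^2\in L_p^q(T)$ for some $(p,q)\in\KK$, and that for a constant $L$ and all $t,x$,
\begin{equation}\label{CL}
|b_t(x)-\bar b_t(x)|+\|\sigma_t(x)-\bar\sigma_t(x)\|\le L\|X_t-Y_t\|_\theta.
\end{equation}
Then $X=Y$ a.s.
\end{lem}

\begin{proof}
Let $s$ be the largest time such that $X=Y$ a.s.\ on $[0,s]$, and suppose $s<T$. By \eqref{B1}, we can fix $t_1\in(s,T]$ so close to $s$ that the operator $S$ on $[s,t_1]$, acting componentwise, satisfies
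$$\|\nabla Sf\|_\infty\le\kappa\|f\|_{L_{2p}^{2q}(s,t_1)}\quad\text{with}\quad\kappa\|b\|_{L_{2p}^{2q}(T)}\le\tfrac13.$$
Then $f\mapsto b+(\nabla Sf)b$ is a contraction of $L_{2p}^{2q}(s,t_1)$, and its fixed point $f$ has norm at most $\frac32\|b\|_{L_{2p}^{2q}(T)}$. For $u=Sf$ and $\Theta_r(x)=x+u_r(x)$, we thus have
$$\partial_r\Theta+\tfrac12\Tr(a\nabla^2\Theta)+(\nabla\Theta)b=0,\qquad\|\nabla u\|_\infty\le\tfrac12.$$
Put $\xi_r=\Theta_r(Y_r)-\Theta_r(X_r)$ and $\Sigma=(\nabla\Theta)\sigma$. Then $\xi_s=0$ and $|X_r-Y_r|\le2|\xi_r|$. By Lemma \ref{LK}, It\^o's formula applies. It gives $\mathrm d\xi_r=A_r\dd r+B_r\dd W_r$, where $\bar a=\bar\sigma\bar\sigma^*$ and
\begin{align*}
A_r&=\big\{\nabla\Theta\,(\bar b-b)+\tfrac12\Tr\big((\bar a-a)\nabla^2u\big)\big\}_r(Y_r),\\
B_r&=\big\{\nabla\Theta\,(\bar\sigma-\sigma)\big\}_r(Y_r)+\Sigma_r(Y_r)-\Sigma_r(X_r).
\end{align*}

The function $\Sigma$ is continuous in $x$, and $\nabla\Sigma\in L_{2p}^{2q}(s,t_1)$. Fix $\gamma\in(d,2p)$. By \eqref{CL} and \eqref{MOR}, there is $C\ge1$ such that, for a.e.\ $r$ and almost surely,
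\begin{gather*}
|A_r|+\|B_r\|_{HS}\le g_r(Y_r)\big(|\xi_r|+\|X_r-Y_r\|_\theta\big),\\
g:=C\Big(1+\|\nabla^2u\|+\big(\mathscr M(\|\nabla\Sigma\|^\gamma)\big)^{1/\gamma}\Big).
\end{gather*}
Since $\mathscr M$ is bounded on $L^{2p/\gamma}$, the function $g^2$ is at most a constant plus an element of $L_p^q(s,t_1)$. So \eqref{KH} for $Y$ allows us to choose $t\in(s,t_1]$ with
$$\E\,\e^{\Lambda_t}\le2,\qquad\text{where }\ \Lambda_r:=17\theta(2\theta+1)\int_s^rg_l(Y_l)^2\dd l.$$

Let $D=\sup_{r\in[s,t]}\|X_r-Y_r\|_\theta$. It is finite by \eqref{MOM} and positive by the choice of $s$. Put
$$V_r=|\xi_r|^2+(D/4)^2,\qquad\text{so that }\ (|\xi_r|+D)^2\le17V_r.$$
On $[s,t]$ the drift of $V_r^\theta$ is at most
$$\theta V_r^{\theta-1}\big(2|\xi_r||A_r|+(2\theta-1)\|B_r\|_{HS}^2\big)\le17\theta(2\theta+1)\,g_r(Y_r)^2\,V_r^\theta.$$
Thus $\e^{-\Lambda}V^\theta$ is a nonnegative local supermartingale, and hence a supermartingale. By the Cauchy--Schwarz inequality,
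$$\E|\xi_r|^\theta\le\E V_r^{\theta/2}\le\big(\E[\e^{-\Lambda_r}V_r^\theta]\big)^{1/2}\big(\E\,\e^{\Lambda_r}\big)^{1/2}\le\sqrt2\,(D/4)^\theta,\qquad r\in[s,t].$$
Therefore $D\le2\sup_{r\in[s,t]}\|\xi_r\|_\theta\le D/\sqrt2$, a contradiction.
\end{proof}

\section{Proofs of Theorem \ref{T} and Proposition \ref{P}}

In proving Theorem \ref{T} we set $b=0$, $\sigma=I$ and $G=0$ on the null set of times excluded in Lemma \ref{LC} or in $(U)$. This does not change the solutions.

\subsection{Proof of Theorem \ref{T}(1)-(2)}

\begin{proof}[Proof of $(1)$]
\emph{The delayed equation.} Let $\rho_k$ be a standard mollifier on $\R^d$ supported in $B(0,1/k)$. Define $X^k$ by $X_0^k=X_0$ and
\begin{gather*}
\mathrm dX_t^k=\hat b_t^k(X_t^k)\dd t+\sqrt{\hat a_t^k}(X_t^k)\dd W_t,\\
(\hat b_t^k,\hat a_t^k)=\rho_k*(b_t,a_t)(\cdot,\nu_t^k),\qquad\nu_t^k=\rho_k*\Law_{X^k_{(t-1/k)^+}}\in\PP_\theta^a.
\end{gather*}
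On each interval $[j/k,(j+1)/k]$, the coefficients are determined by the solution up to time $j/k$. By \eqref{BD}, $\sqrt{\hat a^k}$ is bounded and Lipschitz in $x$. So is $\hat b_t^k$, with constant $C_k(1+\|G_t\|_{L^p}^{1/2})\in L^2(0,T)$. It\^o's theorem therefore defines $X^k$ step by step.

We have $K^{-1}I\le\hat a^k\le KI$ and $|\hat b^k|^2\le K+\rho_k*G$, with $\|\rho_k*G\|_{L_p^q(T)}\le\|G\|_{L_p^q(T)}$. Under $(U)$, the $\hat a_t^k$ have a common modulus of continuity. So in both cases of the theorem, Lemma \ref{LK} gives \eqref{MOM} and
\begin{equation}\label{UK}
\E\int_0^T|f_t|(X_t^k)\dd t\le C\|f\|_{L_{2p}^{2q}(T)},
\end{equation}
uniformly in $k$.

\emph{The limit.} By \eqref{MOM} and Kolmogorov's criterion, a subsequence of $X^k$ converges in law on $C([0,T];\R^d)$ to a process $X$. We keep the index $k$, and put $\mu_t=\Law_{X_t}$. The bound \eqref{MOM} passes to $X$, so $\mu_\cdot\in C([0,T];\PP_\theta)$. Together with $\E|X_0|^\theta<\infty$, it also makes the variables $|X_t^k|^\theta$ uniformly integrable. Hence, for every $t$,
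$$\W_\theta(\nu_t^k,\mu_t)\le k^{-1}+Ck^{-\delta}+\W_\theta(\Law_{X_t^k},\mu_t)\to0.$$
The bound \eqref{UK} passes to $X$ for $f\in C_c([0,T]\times\R^d)$. Thus $\mu_t(\mathrm dx)\dd t$ has a density in the dual of $L_{2p}^{2q}(T)$. It follows that $X$ satisfies \eqref{UK} for all measurable $f$, and that $\mu_t\in\PP_\theta^a$ for a.e.\ $t$.

\emph{The martingale problem.} For $\varphi\in C_c^\infty(\R^d)$ put
$$F^k=\tfrac12\Tr(\hat a^k\nabla^2\varphi)+\langle\hat b^k,\nabla\varphi\rangle,\qquad
F=\tfrac12\Tr\big(\sigma^\mu(\sigma^\mu)^*\nabla^2\varphi\big)+\langle b^\mu,\nabla\varphi\rangle.$$
If $\psi_k\to\psi$ in $L^{2p}_{loc}$, then $\rho_k*\psi_k\to\psi$ in $L^{2p}_{loc}$. So Lemma \ref{LC} gives $F_t^k\to F_t$ in $L^{2p}$ for a.e.\ $t$. Since $\|F_t^k\|_{L^{2p}}\le C_\varphi(1+\|G_t\|_{L^p}^{1/2})$, dominated convergence gives $F^k\to F$ in $L_{2p}^{2q}(T)$.

Fix $s<t$ and a bounded continuous function $H$ of the path on $[0,s]$. Define
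$$\Gamma_k(f)=\E\Big[H(X^k)\Big(\varphi(X_t^k)-\varphi(X_s^k)-\int_s^tf_r(X_r^k)\dd r\Big)\Big],$$
and define $\Gamma$ in the same way from $X$. By \eqref{UK}, these functionals are Lipschitz on $L_{2p}^{2q}(T)$ with a common constant. By weak convergence, $\Gamma_k\to\Gamma$ on the dense subset $C_c([0,T]\times\R^d)$, and hence everywhere. It\^o's formula gives $\Gamma_k(F^k)=0$, so
$$\Gamma(F)=\lim_{k\to\infty}\Gamma_k(F^k)=0.$$
Thus $X$ solves the martingale problem for $(b^\mu,\sigma^\mu)$, and $\E\int_0^T|b_t^\mu(X_t)|\dd t<\infty$ by \eqref{BD} and \eqref{UK}. By the usual equivalence \cite[Section 5.4.B]{KS}, $X$ is a weak solution of
\begin{equation}\label{FR}
\mathrm dX_t=b_t^\mu(X_t)\dd t+\sigma_t^\mu(X_t)\dd W_t.
\end{equation}
As $\Law_{X_t}=\mu_t$, it is a weak solution of \eqref{E}.

By \eqref{UK}, changing $\sigma^\mu$ on a Lebesgue null set does not affect this equation for $X$. We may therefore assume that its ellipticity bounds, and under $(U)$ its modulus, hold everywhere. Lemma \ref{LK} now gives the $K$-estimate, respectively the $K_0$-estimate.
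\end{proof}

\begin{proof}[Proof of $(2)$]
Condition $(U)$ holds. Let $\mu_\cdot$ be the curve of laws obtained in (1). Equation \eqref{FR} satisfies the conditions of Lemma \ref{LK}(1), by \eqref{BD} and the continuity of $\sigma$ in $x$. It has a weak solution, and it is pathwise unique by Lemma \ref{LU} with $L=0$. By the Yamada--Watanabe theorem \cite[Section 5.3.D]{KS}, it has a strong solution $X$ from $X_0$, with the same law as the weak solution. Hence $\Law_{X_t}=\mu_t$, so $X$ solves \eqref{E}. It satisfies the $K$-estimate by Lemma \ref{LK}.
\end{proof}

\subsection{Proof of Theorem \ref{T}(3)}

Let $X$ be the solution from (2), and let $Y$ be a solution from $X_0$ with $\nu_t=\Law_{Y_t}\in\PP_\theta$ for all $t$. By \eqref{LIP} and the density of $\PP_\theta^a$, the bounds \eqref{BD} extend to all of $\PP_\theta$. So $(b^\nu,\sigma^\nu)$ also satisfies the conditions of Lemma \ref{LK}(1). Since $\W_\theta(\mu_t,\nu_t)\le\|X_t-Y_t\|_\theta$, condition \eqref{LIP} gives \eqref{CL} for the pairs $(b^\mu,\sigma^\mu)$ and $(b^\nu,\sigma^\nu)$. By Lemma \ref{LU}, $X=Y$. \qed

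\subsection{Proof of Proposition \ref{P}}

(1) We use the classical Gilbarg--Serrin matrix. Let $b=b^n=0$, $\sigma=\sqrt a$ and $\sigma^n=\sqrt{a^n}$, where $a(0)=I$ and
$$a(x)=I+(2d-3)\frac{x\otimes x}{|x|^2},\qquad a^n(x)=I+(2d-3)\frac{x\otimes x}{|x|^2+1/n}.$$
Each $\sigma^n$ is bounded and Lipschitz, and $(H^\theta)$ holds with $K=2d-2$ and $G=0$. Suppose that a weak solution $X$ from $0$ satisfies the $K$-estimate. Then it spends zero time at the origin. By It\^o's formula, $Z=|X|^2/(2d-2)$ solves
$$\mathrm dZ_t=\tfrac32\dd t+2\sqrt{Z_t}\dd B_t,\qquad Z_0=0,$$
for a one-dimensional Brownian motion $B$. So $Z$ is a squared Bessel process of dimension $3/2$, and $Z_t/t$ has density $cz^{-1/4}\e^{-z/2}$ on $(0,\infty)$. Hence, for some $c'>0$,
$$\int_0^T\P(|X_t|\le\varepsilon)\dd t\ge c'\varepsilon^{3/2},\qquad0<\varepsilon\le1.$$
But $(3d/5,7)\in\KK$, and \eqref{KR} for this pair bounds the left side by $C\varepsilon^{5/3}$. Letting $\varepsilon\to0$ gives a contradiction.

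(2) Let $d=1$, $\sigma=\sigma^n=1$, $b^n=0$ and
$$b_t(x,\mu)=1_{[-1,1]}(x)\,1_{\{\mu=N(0,t)\}}.$$
For each $\mu$, we have $b_t(\cdot,\mu)=0$ for all but at most one $t$. So the relaxed form of $(H^\theta)$ holds, and so do the conditions in Theorem \ref{T}(2). Let $X$ be a weak solution from $0$ and put $m(t)=\E X_t$. Note that $X-W$ is nondecreasing. If $m(t)=0$ for some $t>0$, then $X=W$ on $[0,t]$, and so $m(t)=\int_0^t\P(|W_s|\le1)\dd s>0$, which is absurd. Hence $m(t)>0$, and thus $\Law_{X_t}\ne N(0,t)$, for all $t>0$. Then the drift vanishes and $m\equiv0$, a contradiction. \qed

\end{document}
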